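\documentclass[final]{elsarticle}

\usepackage{amsmath,amsthm}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\begin{document}

\begin{frontmatter}
\title{Rainbow matchings of size $k$ in graphs on $(2+\varepsilon)k$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an edge-coloured graph on $n$ vertices with minimum colour degree $\delta^c(G)$.
Lo proved that $G$ has a rainbow matching of size $k$ if $\delta^c(G)\ge k$ and $n\ge 7k/2+2$.
We show that $n\ge(2+\varepsilon)k$ suffices once $\delta^c(G)$ exceeds $k$ by a constant depending only on~$\varepsilon$.
The coefficient $2$ is optimal, and some excess is necessary whenever $2k\le n\le 3k-2$.
The same argument shows that $\delta^c(G)\ge k$ forces a rainbow matching of size $\min\{k,n/2\}-O(\sqrt{k\log k})$ for every~$n$.

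For bipartite graphs no excess is needed: $\delta^c(G)\ge k$ and $n\ge 2k+O(\sqrt{k\log k})$ force a rainbow matching of size~$k$, where the earlier bound was $(3+o(1))k$.
We also prove that $\delta^c(G)\ge(1/2+o(1))n$ forces a rainbow perfect matching when $n$ is even.
\end{abstract}

\end{frontmatter}

\section{Introduction}

All graphs in this paper are finite and simple.
An \emph{edge-coloured graph} is a graph together with an assignment of colours to its edges.
The colouring is \emph{proper} if every colour class is a matching; we do not assume this unless we say so.
A subgraph is \emph{rainbow} if no colour appears on it twice.
The \emph{colour degree} $d^c(v)$ counts the different colours on the edges at a vertex~$v$, and $\delta^c(G)$ is the minimum of $d^c(v)$ over $v\in V(G)$.
Logarithms are to base~$2$.

Much of the work on rainbow matchings goes back to the conjectures of Ryser, Brualdi and Stein on transversals of Latin squares, that is, on rainbow matchings in properly $k$-edge-coloured copies of~$K_{k,k}$.
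Woolbright~\cite{woolbright} and Brouwer, de Vries and Wieringa~\cite{bvw} found such a matching of size $k-\sqrt k$, and Montgomery~\cite{montgomery} reached $k-1$ for large~$k$.

For arbitrary edge-coloured graphs, Kostochka and Yancey~\cite{ky} showed that $\delta^c(G)\ge k\ge4$ gives a rainbow matching of size $\lceil k/2\rceil$.
Wang~\cite{wang} asked how many vertices guarantee size $k$ in a properly edge-coloured graph of minimum degree~$k$.
Linear bounds were given by Diemunsch et al.~\cite{diemunsch} and by Gy\'arf\'as and S\'ark\"ozy~\cite{gs}.
The latter authors also showed that $2k$ vertices give size $k-2k^{2/3}$ in the proper case.
When only $\delta^c(G)\ge k$ is assumed, Kostochka, Pfender and Yancey~\cite{kpy} obtained a rainbow matching of size $k$ from $17k^2/4$ vertices.
Lo and Tan~\cite{lotan} reduced this to $4k-4$ for $k\ge4$, and Lo~\cite{lo} to $7k/2+2$.
Lo also remarked that graphs with between $2k$ and $3k$ vertices seem to require a different approach.

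In that range the statement itself has to change, because of an array of Drisko~\cite{drisko}.
Let $2k\le n\le 3k-2$, and take the vertex set $\mathbb Z_k\cup W_0\cup W_1$, where $|W_0|+|W_1|=n-k$ and $|W_0|,|W_1|<k$.
Join $i\in\mathbb Z_k$ to every vertex of $W_j$ in colour $i+j\in\mathbb Z_k$, and make $\mathbb Z_k$ a rainbow clique in new colours.
This graph has minimum colour degree at least~$k$.
A rainbow matching of size $k$ would match $\mathbb Z_k$ into $W_0\cup W_1$ and use every colour in $\mathbb Z_k$ once.
By summing its colours, we see that the number of its edges meeting $W_1$ would be $0$ or~$k$, which is impossible.

Our main result says that a bounded increase in the colour degree brings the coefficient $7/2$ arbitrarily close to~$2$.

\begin{thm}\label{thm:main}
Let $k,d\in\mathbb N$, and let $G$ be an edge-coloured graph on
\[
n\ge\left(2+\frac{250\log(2d)}{d}\right)k
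\]
vertices with $\delta^c(G)\ge k+d$.
Then $G$ has a rainbow matching of size~$k$.
\end{thm}

Thus $(2+\varepsilon)k$ vertices suffice with $d=O(\varepsilon^{-1}\log\varepsilon^{-1})$, whereas any matching of size $k$ needs $2k$ vertices.
If we keep the hypothesis $\delta^c(G)\ge k$, then no more than $\min\{k,\lfloor n/2\rfloor\}$ edges can be guaranteed in general.
We attain this asymptotically for all~$n$.

\begin{cor}\label{cor:range}
Let $G$ be an edge-coloured graph on $n$ vertices with $\delta^c(G)\ge k\ge1$.
\begin{itemize}
\item[\rm(i)] $G$ has a rainbow matching of size at least $\min\{k,\lfloor n/2\rfloor\}-12\sqrt{k\log(2k)}$.
\item[\rm(ii)] If $0<\varepsilon\le1/2$ and $n\ge(2+\varepsilon)k$, then $G$ has a rainbow matching of size at least $k-O(\varepsilon^{-1}\log\varepsilon^{-1})$.
\end{itemize}
\end{cor}

Part (i) extends the second result of Gy\'arf\'as and S\'ark\"ozy to all colourings, with a smaller error term for large~$k$.

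For bipartite graphs with $\delta^c(G)\ge k$, Lo~\cite{lo} obtained a rainbow matching of size $k$ from $(3+\varepsilon)k+\varepsilon^{-2}$ vertices.
Here we reach the optimal coefficient with no change to the colour degree.

\begin{thm}\label{thm:bip}
Let $k\in\mathbb N$, and let $G$ be an edge-coloured bipartite graph on $n\ge2k+300\sqrt{k\log(2k)}$ vertices with $\delta^c(G)\ge k$.
Then $G$ has a rainbow matching of size~$k$.
\end{thm}

Finally, an excess of $o(k)$ in the colour degree removes the need for any spare vertices.

\begin{thm}\label{thm:perfect}
Let $k$ be sufficiently large, and let $G$ be an edge-coloured graph on $n\ge2k$ vertices with $\delta^c(G)\ge k+k^{5/6}$.
Then $G$ has a rainbow matching of size~$k$.
\end{thm}

For $n=2k$ this is a Dirac-type condition for a rainbow perfect matching.
A rainbow $K_{k-1,k+1}$ shows that it is asymptotically best possible.

Section~\ref{sec:main} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:range}.
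We prove Theorem~\ref{thm:bip} in Section~\ref{sec:bip} and Theorem~\ref{thm:perfect} in Section~\ref{sec:perfect}.

\section{Existence of rainbow matchings in general graphs}\label{sec:main}

The colour of an edge $e$ is $c(e)$, and the set of colours on a subgraph $H$ is~$c(H)$.
For every vertex $z$ we fix a set $F_z$ of $d^c(z)$ edges at $z$ with distinct colours.
We use Chernoff's bounds and the local lemma in their standard forms (see~\cite{as}).
The latter states that, if each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others, and $\mathrm e p(D+1)\le1$, then with positive probability none of them occurs.

Let $M$ be a rainbow matching in $G$ and let $Z\subseteq V(G)\setminus V(M)$.
The colours in $c(G)\setminus c(M)$ are called \emph{free}.
For $b\in c(M)$, let $e_b$ be the edge of $M$ of colour~$b$.
We define a directed multigraph on $c(G)$ as follows.
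Every edge $zv\in F_z$ with $z\in Z$ and $v\in e_b$ is regarded as an \emph{arc} which \emph{starts} at the colour $c(zv)$ and \emph{ends} at the colour~$b$.
This arc has \emph{label} $z$ and \emph{lands on}~$v$.
Arcs with the same label start at different colours and land on different vertices.

A \emph{route} to a colour $a$ is a directed path, possibly without arcs, from a free colour to $a$ whose arcs have distinct labels.
To \emph{switch} along a route, we delete $e_b$ from $M$ for every non-free colour $b$ on the route, and add the arcs of the route.
The result is a rainbow matching of size $|M|$ which does not use the colour~$a$.
If two routes share no colour and no label, then we can switch along both, and the resulting rainbow matching misses both final colours.

We need the following theorem of Drisko~\cite{drisko}, in the form given by Aharoni and Berger~\cite{ab}.

\begin{thm}\label{thm:drisko}
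Given $2r-1$ matchings of size $r$ in a bipartite graph, not necessarily distinct, one can choose one edge from each of some $r$ of them so that the chosen edges form a matching of size~$r$.
\end{thm}

Theorem~\ref{thm:main} and Corollary~\ref{cor:range} will follow from the next lemma.

\begin{lma}\label{lma:key}
Let $d\in\mathbb N$, let $M$ be a largest rainbow matching in an edge-coloured graph $G$, and let $m=|M|$.
Suppose that $d^c(z)\ge m+d$ for all $z\in V(G)\setminus V(M)$.
Then
\[
|V(G)|-2m\le\frac{250\,m\log(2d)}{d}.
\]
\end{lma}

For bipartite graphs, a bound of this type without the logarithm follows from Woolbright's argument~\cite{woolbright}, as shown by Bar\'at, Gy\'arf\'as and S\'ark\"ozy~\cite{bgs}: each new label gives routes to $d$ new colours.
In a general graph this fails, since arcs with one label may land on both ends of an edge of~$M$.
To profit from such arcs we need two disjoint routes.
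We therefore divide the colours reached so far into blocks, in such a way that colours in different blocks have disjoint routes.
Each label is used at most once per block, and the local lemma keeps the labels of the two routes apart.

\begin{proof}
Let $Z=V(G)\setminus V(M)$, $g=\lceil d/2\rceil$ and $h=2\lceil\log d\rceil+15$.
Induction on $\lceil\log d\rceil$ shows that
\begin{align}
100h^2d\le2^h.\label{eqn:h}
\end{align}

We run a procedure which \emph{records} arcs and \emph{activates} colours, one colour at a time.
The active colours are partitioned into \emph{blocks}, and the \emph{root} of a block is the colour in it that was activated first.
By a \emph{non-root} we mean an active colour which is not a root.
When $b\in c(M)$ is activated, one end of $e_b$ is declared to be the \emph{head} of~$b$.
An \emph{entry} of $b$ is a recorded arc landing on its head.
The entry is \emph{inner} if it starts in the current block of $b$, and \emph{outer} otherwise.

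We begin by activating the free colours, each in a block of its own.
An arc starting in a block $X$ is \emph{useful} if it ends at an inactive colour, or lands on the head of a non-root outside~$X$.
In round $t=1,2,\dots$, we choose a vertex $z_t\in Z\setminus\{z_1,\dots,z_{t-1}\}$ which labels $g$ useful arcs starting in different blocks.
If there is no such vertex, then the procedure stops.
Otherwise we carry out the following steps in order.
\begin{enumerate}
\item[(R)] Record these $g$ arcs.
\item[(S)] As long as some non-root has at least $h$ outer entries, do the following.
Let $b$ be the most recently activated such colour, and let $T$ be its block.
Start with $T_b=\{b\}$.
Consider the colours of $T$ activated after $b$, in order of activation, and add a colour to $T_b$ if at least $h$ of its entries start in~$T_b$.
Then \emph{split $T$ at $b$}, that is, replace $T$ by the two blocks $T_b$ and $T\setminus T_b$.
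\item[(A)] Consider in turn each inactive colour $b$ such that $3h$ recorded arcs land on one end of~$e_b$.
Activate $b$, with such an end as its head.
If more than $2h$ entries of $b$ start in one block, then add $b$ to that block.
Otherwise create a new block~$\{b\}$.
\end{enumerate}

Blocks are never merged.
Hence roots remain roots, and outer entries remain outer.
At the end of a round, every non-root has fewer than $h$ outer entries.
Each round records at most one arc landing on any given vertex, so $b\in c(M)$ has exactly $3h$ entries when it is activated.
We call these entries \emph{old}.
Any later entry is outer when it is recorded, so all inner entries are old.

An arc recorded in round $i$ starts at a colour that was active before round~$i$.
So if we walk backwards from an active colour along old entries, then the rounds of these entries strictly decrease, and we arrive at a free colour.
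We refer to this as \emph{backtracking}.
It always yields a route on which the colours appear in order of activation.

\begin{clm}\label{clm:basic}
Throughout the procedure, every non-root has at least $h$ inner entries.
Every colour has at most $4h$ entries, and there are at most $7hm/g$ rounds.
\end{clm}

\begin{proof}[Proof of Claim]
A colour added to a block in (A) has more than $2h$ inner entries.
So for the first statement it suffices to consider a split of $T$ at~$b$.
The non-roots in $T_b$ have at least $h$ inner entries by construction.
Let $a$ be a non-root in $T\setminus T_b$, and recall that its inner entries start at colours activated before~$a$.
If $a$ was activated before $b$, then it loses no inner entry.
Otherwise, by the choice of $b$, it had fewer than $h$ outer entries before the split, and hence more than $2h$ inner ones.
Fewer than $h$ of these start in $T_b$, so more than $h$ remain inner.

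After its activation, a colour $b$ receives an arc only in rounds at whose start it is a non-root, and so has fewer than $h$ outer entries.
Every such arc is an outer entry, so there are at most $h$ of them.
Thus $b$ has at most $4h$ entries.
At most $6h$ recorded arcs end at a colour while it is inactive, so at most $7hm$ arcs are recorded in total.
Each round records $g$ arcs, and the claim follows.
\end{proof}

When a block is split, we call it the \emph{predecessor} of both parts.
When $b$ is added to a block $T$, we call $T$ the predecessor of $T\cup\{b\}$.
The initial blocks and the blocks created in (A) have no predecessor.
For a current block $X$ and a round $i$ that has already begun, let $X^i$ be the block at the start of round $i$ obtained by tracing $X$ back through its predecessors, if there is one.

Let $X$ and $Y$ be distinct blocks present at the same time.
Round $i$ is \emph{late} for $\{X,Y\}$ if $X^i$ and $Y^i$ both exist and are distinct, and is \emph{early} otherwise.
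Every early round precedes every late one.
If an arc recorded in round $i$ starts at a colour of $X$, then $X^i$ exists and contains this colour.
So at most one arc from each round starts in~$X$.

We now give each round a sign, positive or negative.
The signs have no influence on the procedure.
Let $K(X,Y)$ consist of the arcs recorded so far which
\begin{itemize}
\item start in $X$ and come from a positive round, or
\item start in $Y$ and come from a round that is early and positive, or late and negative.
\end{itemize}
Note that the order of $X$ and $Y$ matters here.

\begin{clm}\label{clm:signs}
The signs can be chosen so that the following hold throughout the procedure.
\begin{itemize}
\item[\rm(i)] For all distinct blocks $X$ and $Y$, every non-root in $X\cup Y$ has an inner entry in $K(X,Y)$.
\item[\rm(ii)] Just before a block $T$ is split at $b$, there is a block $T'\ne T$ such that $K(T,T')$ contains an entry of $b$ starting in~$T'$.
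\item[\rm(iii)] Just before a block $\{b\}$ is created in {\rm(A)}, for every block $T$ there is a block $T'\ne T$ such that $K(T,T')$ contains an entry of $b$ starting in~$T'$.
\end{itemize}
\end{clm}

\begin{proof}[Proof of Claim]
Choose the signs independently and uniformly at random.
For each $b\in c(M)$ that is ever activated, let $E_b$ be the event that one of the requirements on the entries of $b$ fails at some time.
Recall that these entries come from distinct rounds.

Suppose first that $b$ is added to an existing block when it is activated.
Its set of inner entries can only shrink.
So by Claim~\ref{clm:basic}, there are $h$ entries that are inner for as long as $b$ is a non-root.
Suppose that, among the rounds of these entries, a positive round $i$ precedes a negative round~$j$.
Then (i) always holds for~$b$.
Indeed, if $b\in X$ or if $i$ is early, then we use the entry from round~$i$.
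Otherwise $b\in Y$ and $j$ is late, so we use the entry from round~$j$.
The probability that no such $i$ and $j$ exist is $(h+1)2^{-h}$.
If a block $T$ is split at $b$, then $b$ has at least $h$ outer entries just beforehand.
An outer entry starting in a block $T'$ belongs to $K(T,T')$ for exactly one sign of its round.
So (ii) fails with probability at most $2^{-h}$, and $\mathbb P(E_b)\le(h+2)2^{-h}$.

Now suppose that $b$ forms a new block when it is activated, so that only (iii) is relevant.
For each block $T$, at least $h$ entries of $b$ start outside~$T$.
As above, (iii) fails for $T$ with probability at most~$2^{-h}$.
We show that only $9h+1$ different events can arise as $T$ varies.
At most $3h$ blocks contain the start of an entry of~$b$.
Let $I$ be the set of rounds of the $3h$ entries.
For $i\in I$, let $Y_i$ be the block in which the entry from round $i$ started when it was recorded.
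If $T$ contains the start of no entry, then the event for $T$ is determined by the set
\[
J(T)=\{i\in I: T^i\text{ does not exist, or }T^i=Y_i\},
\]
since the entry from round $i$ requires a positive sign precisely when $i\in J(T)$.
Suppose that $J(T)\ne\emptyset$, and let $i=\max J(T)$.
If $T^i$ does not exist, then $J(T)=\{j\in I:j\le i\}$.
If $T^i=Y_i$, then $J(T)$ is found by tracing back~$Y_i$.
So there are at most $2|I|+1=6h+1$ possibilities for $J(T)$, as required.

In both cases $\mathbb P(E_b)\le(9h+1)2^{-h}$.
The event $E_b$ depends on at most $4h$ signs, and each sign is relevant to at most $g\le d$ events.
So $E_b$ is mutually independent of all but at most $4hd-1$ other events.
By~\eqref{eqn:h},
\[
\mathrm e\,(9h+1)2^{-h}\cdot4hd\le100h^2d\,2^{-h}\le1,
\]
and the local lemma completes the proof.
\end{proof}

Fix such signs, and let $X$ and $Y$ be distinct blocks.
By Claim~\ref{clm:signs}(i), each colour in $X\cup Y$ can be reached from the root of its block by a directed path of entries in $K(X,Y)$ that stays inside the block.
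We call this an \emph{internal path}.
Its colours appear in order of activation.

\begin{clm}\label{clm:routes}
At all times, for every ordered pair $(X,Y)$ of distinct blocks, there are routes $P$ and $Q$ to the roots of $X$ and $Y$, respectively, such that
\begin{itemize}
\item[\rm(a)] $P$ and $Q$ consist of entries and have no colour in common;
\item[\rm(b)] the only colours of $X\cup Y$ on $P$ or $Q$ are the two roots;
\item[\rm(c)] distinct arcs in $P\cup Q\cup K(X,Y)$ have distinct labels.
\end{itemize}
\end{clm}

\begin{proof}[Proof of Claim]
Initially we use routes without arcs.
We check that each operation preserves the claim.
When (R) is performed in round $t$, this round is late for every pair of blocks.
So $K(X,Y)$ gains at most one arc, and the label of this arc is new.
Adding a colour $b$ to a block changes no set $K(X,Y)$, since no recorded arc starts at $b$ yet.
Moreover, $b$ lies on none of the routes.
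In both cases we keep the same routes.

Suppose that $T$ is split at $b$, and write $T_0=T\setminus T_b$.
Pairs involving neither part are unaffected.
Consider an ordered pair consisting of one part and a block outside~$T$.
Its set $K$ is contained in the set $K$ of the corresponding pair involving $T$, because the two pairs have the same early rounds.
If the part is $T_0$, then we keep the routes of that pair.
If it is $T_b$, then we extend the route to the root of $T$ by an internal path to $b$, taken before the split.
This path meets $T_b$ only in $b$, so (a)--(c) hold.

Next consider $T_0$ and $T_b$, in either order.
All rounds so far are early for this pair, so its set $K$ consists of the arcs from positive rounds that start in~$T$.
Let $T'$ be the block and $\alpha$ the entry of $b$ given by Claim~\ref{clm:signs}(ii).
Let $P$ and $Q$ be the routes for $(T,T')$ before the split.
We use $P$ as the route to the root of~$T_0$.
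To reach $b$, we follow $Q$, then an internal path in $T'$ to the start of $\alpha$, and then~$\alpha$.
These two routes satisfy (a) and~(b).
Their arcs and the new set $K$ all lie in $P\cup Q\cup K(T,T')$, which gives~(c).

Finally, suppose that a block $\{b\}$ is created in (A), and let $T$ be any other block.
All rounds so far are early for $\{T,\{b\}\}$.
So in either order the set $K$ again consists of the arcs from positive rounds that start in~$T$.
We repeat the construction of the previous paragraph, with $T$ in place of $T_0$, using Claim~\ref{clm:signs}(iii).
\end{proof}

From now on we consider the blocks at the end of the procedure.
Let $Z'$ be the set of vertices of $Z$ that were not chosen in any round.

\begin{clm}\label{clm:land}
Let $z\in Z'$, and let $zv\in F_z$ have an active colour~$a$.
Then $v\in e_b$ for some $b\in c(M)$.
If $b$ is active and $v$ is not its head, then $b$ is a non-root in the block of~$a$.
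\end{clm}

\begin{proof}[Proof of Claim]
Suppose that $v\notin V(M)$.
Backtrack from $a$, always choosing an old entry whose label is not~$v$.
Switching along this route and adding $zv$ gives a rainbow matching of size $m+1$, a contradiction.

Now let $b$ be active, and suppose that $v$ is not its head.
If $a$ and $b$ lie in different blocks, then extend the routes of Claim~\ref{clm:routes} by internal paths to $a$ and $b$, and switch along both.
If $b$ is the root of the block of $a$, then backtrack from $a$ to $b$ along inner entries, continue backtracking to a free colour, and switch along this route.
In either case $e_b$ is replaced by an arc landing on the head of~$b$.
So the new matching avoids $z$, $v$ and the colour~$a$.
Adding $zv$ again contradicts the maximality of~$M$.
\end{proof}

For a block $X$, let $V_X$ be the union of the edges $e_b$ over the non-roots $b\in X$.
We say that $z\in Z'$ \emph{traps} $X$ if every colour of $X$ appears on an edge of $F_z$ from $z$ to~$V_X$.

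Let $f$ be the number of free colours and $\rho$ the number of roots in $c(M)$, so that there are $f+\rho$ blocks.
Fix $z\in Z'$.
At most $(f+m)-(m+d)=f-d$ colours are missing from $F_z$, so at least $\rho+d$ blocks have all their colours on~$F_z$.
At most $\rho$ of these blocks contain the start of an arc with label $z$ that lands on the head of a root.
Since the procedure has stopped, at most $g-1$ of them contain the start of a useful arc with label~$z$.
By Claim~\ref{clm:land}, $z$ traps all the others.
Hence every $z\in Z'$ traps at least $d-g+1\ge d/2$ blocks.

Suppose that a block $X$ is trapped by $2|X|-1$ vertices.
Each of these vertices defines a matching of size $|X|$ between the colour set $X$ and the vertex set~$V_X$.
By Theorem~\ref{thm:drisko}, $G$ has a rainbow matching $M_X$ between $Z'$ and $V_X$ with $c(M_X)=X$.
Backtracking from the root of $X$ gives a route which contains no other colour of~$X$.
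Switch along it, delete the $|X|-1$ edges $e_b$ with $b$ a non-root in $X$, and add~$M_X$.
We obtain a rainbow matching of size $m+1$, which is impossible.

Therefore $|Z'|\,d/2\le\sum_X2(|X|-1)\le2m$.
Together with Claim~\ref{clm:basic} and the bound $h\le2\log d+17$, this gives
\[
|Z|\le\frac{7hm}{g}+\frac{4m}{d}\le\frac{(14h+4)m}{d}\le\frac{250\,m\log(2d)}{d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:range}]
Let $m$ be the size of a largest rainbow matching in~$G$.
If $m<k$ in Theorem~\ref{thm:main}, then Lemma~\ref{lma:key} gives $n\le(2+250\log(2d)/d)m$, contrary to the assumption on~$n$.

For Corollary~\ref{cor:range}(i), let $d=\min\{k,\lfloor n/2\rfloor\}-m$, and assume that $d\ge1$.
By the lemma, $2d\le n-2m\le250k\log(2k)/d$.
Hence $d\le12\sqrt{k\log(2k)}$.
For (ii), let $d=k-m$, and again assume that $d\ge1$.
The lemma gives $\varepsilon\le250\log(2d)/d$, so $d=O(\varepsilon^{-1}\log\varepsilon^{-1})$.
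\end{proof}

We do not claim that the error terms in Corollary~\ref{cor:range} are optimal.
In particular, we have not been able to decide whether $n\ge2k$ and $\delta^c(G)\ge k$ always give a rainbow matching of size~$k-1$.
This would be best possible for $n\le3k-2$, and it would contain the Brualdi--Stein conjecture as the case of a properly coloured~$K_{k,k}$.

\section{Existence of rainbow matchings in bipartite graphs}\label{sec:bip}

To prove Theorem~\ref{thm:bip}, we set aside a random set of vertices, find an almost large enough matching without them, and use them to finish.
This plan follows the sampling trick of Munh\'a Correia, Pokrovskiy and Sudakov~\cite{cps}.
The main point is that each missing edge costs only $O(\log k)$ of the reserved vertices.
The random set is controlled by the matrix Bernstein inequality, in which $\|\cdot\|$ denotes the spectral norm.

\begin{thm}[Tropp~{\cite[Theorem~1.6]{tropp}}]\label{thm:tropp}
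Let $W_1,\dots,W_N$ be independent random $d_1\times d_2$ real matrices with $\mathbb EW_i=0$ and $\|W_i\|\le1$.
Suppose that $\|\sum_i\mathbb EW_iW_i^{\mathsf T}\|$ and $\|\sum_i\mathbb EW_i^{\mathsf T}W_i\|$ are at most~$\sigma^2$.
Then, for all $t>0$,
\[
\mathbb P\Big(\Big\|\sum_iW_i\Big\|\ge t\Big)\le(d_1+d_2)\exp\left(-\frac{t^2/2}{\sigma^2+t/3}\right).
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $A$ and $B$ be the vertex classes, with $|A|\ge|B|$, and let $s=150\sqrt{k\log(2k)}$.
Then $|A|\ge k+s$.

We first describe a greedy version of Woolbright's search (see~\cite{bgs,woolbright}).
Let $M$ be a rainbow matching of size $m<k$, let $Z\subseteq A\setminus V(M)$, and define arcs as in Section~\ref{sec:main}.
Since $G$ is bipartite, arcs with the same label end at different colours.
Let $S_0$ be the set of free colours.
Step $i$ \emph{succeeds} if, for some $z\in Z\setminus\{z_1,\dots,z_{i-1}\}$, an edge of $F_z$ with colour in $S_{i-1}$ meets $B\setminus V(M)$.
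Otherwise we choose $z_i\in Z\setminus\{z_1,\dots,z_{i-1}\}$ so as to maximise the number $g_i$ of arcs with label $z_i$ that leave~$S_{i-1}$.
We then obtain $S_i$ by adding the ends of these arcs to~$S_{i-1}$.
Put $r_i=|S_i\cap c(M)|=g_1+\dots+g_i$.

Every colour in $S_{i-1}$ has a route with labels in $\{z_1,\dots,z_{i-1}\}$.
So success at step $i$ gives a rainbow matching of size $m+1$, whose vertices in $A\setminus V(M)$ are at most $i$ vertices of~$Z$.
If step $i$ fails, then
\begin{align}
\begin{split}
&\text{each }z\in Z\setminus\{z_1,\dots,z_{i-1}\}\text{ labels at least}\\
&k-m+r_{i-1}\text{ arcs starting in }S_{i-1},
\end{split}\label{eqn:arcs}
\end{align}
because only $m-r_{i-1}$ colours lie outside~$S_{i-1}$.
At most $r_{i-1}$ of these arcs end in $S_{i-1}$, so $g_i\ge k-m$.
As $r_i\le m$, the search succeeds whenever $|Z|>m/(k-m)$.

It follows that, if $x>0$ and $A'\subseteq A$ has at least $k+x$ vertices, then $G[A'\cup B]$ has a rainbow matching of size greater than $k-k/x$.
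Taking $x=k$, we may assume that $|A|<2k$.
Then $s<k$, which implies that $s>22500\log(2k)$.
Let $\mu=s/4$.
For $z\in A$, $U\subseteq B$ and $X\subseteq c(G)$, let $F_z(U,X)$ be the number of edges of $F_z$ that meet $U$ and have a colour in~$X$.

\begin{clm}\label{clm:reserve}
There is a set $Z_0\subseteq A$ with $0.95\mu\le|Z_0|\le2\mu$ such that
\[
\sum_{z\in Z_0}F_z(U,X)\le0.8\mu|X|
\]
for all $U\subseteq B$ and $X\subseteq c(G)$ with $|U|=|X|\le k/2$.
\end{clm}

\begin{proof}[Proof of Claim]
Put each $z\in A$ into $Z_0$ independently with probability $p=\mu/|A|$, and let $\xi_z$ be the indicator of $z\in Z_0$.
Let $P_z$ be the $0/1$ matrix indexed by $B\times c(G)$ with a $1$ in position $(v,c(zv))$ for each $zv\in F_z$.
It has at most one $1$ in each row and column, so $\|P_z\|\le1$.
Apply Theorem~\ref{thm:tropp} to the matrices $(\xi_z-p)P_z$, with $\sigma^2=\mu$ and $t=\mu/20$.
Their sum has norm at least $\mu/20$ with probability at most $6k^2\mathrm e^{-\mu/1000}<1/2$.
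By Chernoff's bound, $|Z_0|$ differs from $\mu$ by more than $\mu/20$ with probability at most $2\mathrm e^{-\mu/1200}<1/2$.
Fix $Z_0$ for which neither happens.

Let $|U|=|X|\le k/2$.
Each vertex of $U$ is in at least $k/2\ge|A|/4$ edges with colours outside~$X$.
Hence $\sum_{z\in A}F_z(U,X)\le\frac34|A||X|$.
Since $F_z(U,X)=\mathbf 1_U^{\mathsf T}P_z\mathbf 1_X$, we obtain
\[
\sum_{z\in Z_0}F_z(U,X)\le\frac34p|A||X|+\frac{\mu}{20}|X|=0.8\mu|X|.\qedhere
\]
\end{proof}

Let $L=\lfloor73\log(2k)\rfloor$.

\begin{clm}\label{clm:short}
Let $M$ be a rainbow matching of size $m<k$, and suppose that $Z=Z_0\setminus V(M)$ has at least $0.9\mu+L$ vertices.
Then the search succeeds within $L$ steps.
\end{clm}

\begin{proof}[Proof of Claim]
Suppose that the first $L$ steps fail, and let $Z'=Z\setminus\{z_1,\dots,z_L\}$.
Given $1\le i<j\le L$, let $X=S_{j-1}\setminus S_{i-1}$, and let $U$ be the set of ends in $B$ of the edges $e_b$ with $b\in X$.
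So $|U|=|X|=r_{j-1}-r_{i-1}=g_i+\dots+g_{j-1}$.
By~\eqref{eqn:arcs}, each $z\in Z'$ labels at least $r_{j-1}$ arcs starting in~$S_{j-1}$.
Of these, at most $g_j$ leave $S_{j-1}$, at most $r_{i-1}$ end in $S_{i-1}$, and at most $g_i$ leave~$S_{i-1}$.
All the others start and end in $X$, so $F_z(U,X)\ge|X|-g_i-g_j$.
If $|X|\le k/2$, then Claim~\ref{clm:reserve} and the bound $|Z'|\ge0.9\mu$ give some $z\in Z'$ with $F_z(U,X)\le\frac89|X|$.
Thus
\begin{align}
g_i+\dots+g_{j-1}\le9(g_i+g_j)\quad\text{whenever }r_{j-1}-r_{i-1}\le k/2.\label{eqn:growth}
\end{align}

Classify the steps $i\le L$ by the value of $\lfloor\log g_i\rfloor$ and by whether $r_{i-1}<k/2$.
Since $1\le g_i<k$, there are at most $2\log(2k)$ types.
Suppose that $q\ge2$ steps have the same type, with $\lfloor\log g_i\rfloor=\ell$.
Applying~\eqref{eqn:growth} to the first and last of them gives $(q-1)2^\ell<36\cdot2^\ell$, so $q\le36$.
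Therefore $L\le72\log(2k)$, a contradiction.
\end{proof}

Since $|A\setminus Z_0|\ge k+s/2$, there is a rainbow matching of size greater than $k-2k/s$ that avoids~$Z_0$.
We enlarge it to size $k$ by at most $2k/s$ applications of Claim~\ref{clm:short}, each of which uses at most $L$ further vertices of~$Z_0$.
The hypothesis of the claim holds every time, because
\[
\left(\frac{2k}{s}+1\right)L\le\frac{219k\log(2k)}{s}\le\frac{s}{80}=0.05\mu.\qedhere
\]
\end{proof}

\section{Existence of rainbow perfect matchings}\label{sec:perfect}

We combine Lemma~\ref{lma:key} with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}.
Asymptotic notation in this section refers to $k\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Let $d=\lfloor k^{5/6}/5\rfloor$.
If $n\ge2k+d$, then Theorem~\ref{thm:main} applies.
Otherwise, after deleting fewer than $d$ vertices, we may assume that $n=2k$ and $\delta^c(G)\ge k+4d$.
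Choose the sets $F_v$ in this graph, and let $N^*(v)=\{w:vw\in F_v\}$.
For distinct vertices $x$ and $y$, call an ordered edge $(u,v)$ \emph{$(x,y)$-good} if $u\in N^*(x)$, $v\in N^*(y)$ and $c(xu)\ne c(yv)$.

Let $q=\lfloor d/100\rfloor$.
Sample $q$ ordered edges $(u,v)$ independently, each by choosing $u\in V(G)$ and then $v\in N^*(u)$ uniformly at random.
A sample contains a given vertex with probability at most $3/(2k)$, and has a given colour with probability at most~$1/k$.
So two samples share a vertex or a colour with probability at most~$4/k$.
By Markov's inequality, with probability at least $1/2$, at most $8q^2/k$ samples share a vertex or a colour with another sample.

Since $|N^*(u)\cap N^*(y)|\ge8d$ for all $u$ and $y$, a sample is $(x,y)$-good with probability at least $\frac12\cdot\frac{8d-1}{2k}\ge d/k$.
By Chernoff's bound, with probability $1-o(1)$ every pair $(x,y)$ has at least $qd/(2k)$ good samples.
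Fix an outcome with both properties, and discard the samples that share a vertex or a colour with another.
We are left with a rainbow matching $M_0$ of at most $q$ ordered edges, which contains at least $qd/(3k)$ good edges for every pair $(x,y)$.

Fix $(x,y)$, and define the \emph{palette} of an $(x,y)$-good edge $(u,v)\in M_0$ to be the set $\{c(uv),c(xu),c(yv)\}$.
Each colour lies in at most three of these palettes, once in each role.
So we can select at least $qd/(21k)$ good edges with pairwise disjoint palettes.

Now form a set $R$ by including each colour independently with probability $p=d/(4k)$.
An edge $(u,v)$ selected for $(x,y)$ is an \emph{$(x,y)$-absorber} if $c(uv)\notin R$ and every other colour of its palette is in~$R$.
For fixed $(x,y)$ these events are independent, and each has probability at least $p^2(1-p)$.
Note that $p^2qd/k=\Omega(k^{1/3})$ and $p|F_v|\le d/2$.
By Chernoff's bound, we may therefore fix $R$ so that every pair $(x,y)$ has $\Omega(k^{1/3})$ absorbers, and every $F_v$ has at most $d$ edges with colours in~$R$.

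Let $M_1$ consist of the edges of $M_0$ with colours outside~$R$.
It contains all the absorbers.
Obtain $G'$ from $G$ by deleting $V(M_1)$ and all edges with colours in $R\cup c(M_1)$.
Then $\delta^c(G')\ge k+4d-d-3q\ge k+d$.
Let $M_2$ be a largest rainbow matching in~$G'$.
As $|M_2|\le k$, Lemma~\ref{lma:key} shows that $M_1\cup M_2$ leaves only $O(k^{1/6}\log k)$ vertices of $G$ uncovered.
Their number is even, so we can divide them into pairs.

For each such pair $(x,y)$ in turn, choose an $(x,y)$-absorber $(u,v)$ whose palette is disjoint from all palettes chosen earlier.
This is possible because each earlier palette rules out at most three of the $\Omega(k^{1/3})$ candidates.
The chosen edges are distinct, since their colours are.
Replace each chosen edge $uv$ by $xu$ and~$yv$.
The new edges have distinct colours, and each of these colours lies in $R$ or is the colour of the edge replaced.
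The result is a rainbow perfect matching of~$G$.
\end{proof}

\end{document}
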